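\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}

\title{Cliques in Grounded or Stabbed String Graphs\\ and Hasse Diagrams of Large Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string graph is an intersection graph of curves in the plane. The curves are grounded if they lie above a horizontal line and each has an endpoint on it, and they are stabbed if one line meets them all. We study cliques in these graphs. Complements of Hasse diagrams are grounded string graphs, and our main result is a new construction of Hasse diagrams.

\begin{itemize}
\item We construct $n$-vertex Hasse diagrams with independence number $O(n^{2/3}\log n)$, and hence with chromatic number $\Omega(n^{1/3}/\log n)$. The bounds of Suk and Tomon were $O(n^{3/4})$ and $\Omega(n^{1/4})$. As a consequence, there are $n$ grounded curves with no more than $n^{2/5+o(1)}$ pairwise intersecting or pairwise disjoint members.

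\item The construction can encode an arbitrary graph. We deduce that, unless $\mathrm{NP}=\mathrm{ZPP}$, a maximum clique of $n$ grounded curves cannot be approximated within $n^{1/3-\epsilon}$, even if no three curves are pairwise disjoint. We also prove that finding $k$ pairwise intersecting curves is W[1]-hard in the stabbed setting.

\item We give a polynomial-time algorithm for a maximum clique of segments whose endpoints lie on $O(1)$ lines. This answers a question of Keil and Mondal, and the segments need not be stabbed.
\end{itemize}
\end{abstract}

\section{Introduction}
A \emph{string} is a simple curve in the plane. The \emph{intersection graph} of a set of strings has a vertex for each string and an edge for each intersecting pair. Such a graph is a \emph{string graph}, and its complement is the \emph{disjointness graph} of the strings. A \emph{clique} of strings is a pairwise intersecting subset. This paper asks how large a clique must exist, and how large a clique can be found efficiently. We write $\alpha(G)$ for the independence number of a graph $G$.

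\smallskip
\noindent
{\bf Cliques of Strings and Segments.} Finding a maximum clique is NP-hard for one-bend polylines, as shown by Middendorf and Pfeiffer~\cite{MP92}, and for rays, as shown by Cabello, Cardinal and Langerman~\cite{CCL}. Fox and Pach~\cite{FP} gave an $n^{1-\epsilon}$-approximation when every two strings meet a bounded number of times, where $\epsilon>0$ depends on that bound. On the structural side, Tomon~\cite{Tomon} proved that any $n$ strings include $n^c$ that are pairwise intersecting or pairwise disjoint, for an absolute constant $c>0$. A construction of Kyn\v{c}l~\cite{Kyncl} with segments shows that $c\le \log 8/\log 169\approx 0.405$.

\smallskip
\noindent
{\bf Grounded and Stabbed Settings.} Strings are \emph{grounded} if each has one endpoint on the $x$-axis and otherwise lies above it. They are \emph{stabbed} if some line meets all of them, so grounded strings are stabbed. Keil, Mondal, Moradi and Nekrich~\cite{KMMN} proved that maximum clique is APX-hard for grounded one-bend strings. Keil and Mondal~\cite{KM} proved NP-hardness for grounded segments and gave an $O(n^{3/4})$-approximation for them. They also solved the problem in polynomial time for grounded segments with endpoints on $O(1)$ lines, and left the stabbed version open.

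Thus the approximation algorithms lose a polynomial factor, whereas these hardness results exclude only ratios close to one. We are not aware of a published result showing that a polynomial loss is necessary, even for arbitrary strings.

\smallskip
\noindent
{\bf Hasse Diagrams.} A \emph{cover graph} is the Hasse diagram of a partial order, viewed as an undirected graph. Cover graphs are triangle-free. By work of Sinden~\cite{Sinden} and of Middendorf and Pfeiffer~\cite{MP93}, they are exactly the triangle-free disjointness graphs of grounded strings. A cover graph with small independence number therefore gives strings that almost all intersect but contain no large clique.

For decades, the known $n$-vertex cover graphs had chromatic number $O(\log n)$. Suk and Tomon~\cite{ST} then used point-line incidences to construct cover graphs with independence number $O(n^{3/4})$ and chromatic number $\Omega(n^{1/4})$. To our knowledge these are the best published bounds. In the other direction, every triangle-free graph has an independent set of size $\Omega(\sqrt n)$.

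\smallskip
\noindent
{\bf Contributions.}
Our main result turns any graph $G$ on $h$ vertices into a cover graph on $h^3\operatorname{polylog} h$ vertices, while preserving the relative size of a maximum independent set within a factor of two (Theorem~\ref{thm:lift}). When $G$ is complete, this raises the exponent of Suk and Tomon from $1/4$ to $1/3$. It also gives the bound $c\le 2/5$ in Tomon's theorem, already for grounded strings. When $G$ is a hard instance of independent set, it shows that cliques of grounded strings cannot be approximated within $n^{1/3-\epsilon}$. We do not know whether $1/3$ is the right exponent. For cover graphs, the remaining gap is between $1/3$ and $1/2$.

The construction combines two known ideas. The first is that lines with directions in convex position are unique paths in a layered graph, as in the work of Hesse~\cite{Hesse} and of Coppersmith and Elkin~\cite{CE}. The second is to replace each line of an incidence structure by a random bipartite graph, as done for Ramsey problems by Dudek and R\"odl~\cite{DR} and by Mattheus and Verstraete~\cite{MV}. We orient the bipartite graphs along the lines, which removes every transitive edge, and we observe that logarithmically many directions suffice. Randomly sparsified blow-ups were used earlier to prove hardness for triangle-free graphs, for example by Bonnet, Thomass\'e, Tran and Watrigant~\cite{BTTW}.

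We add two shorter results. The method that we use to draw cover graphs also shows that $k$-Clique is W[1]-hard for stabbed strings. A dynamic program over slopes settles the open case of~\cite{KM}. The table lists the results.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Objects & Result & Theorem\\ \hline
Cover graphs & Chromatic number $\Omega(n^{1/3}/\log n)$ & \ref{thm:cover}\\ \hline
Grounded strings & Only $n^{2/5+o(1)}$ pairwise intersecting or disjoint & \ref{thm:ramsey}\\
 & No $n^{1/3-\epsilon}$-approximation & \ref{thm:inapprox}\\ \hline
Stabbed strings & $k$-Clique is W[1]-hard & \ref{thm:w1}\\ \hline
Segments with ends on $O(1)$ lines & Polynomial time & \ref{thm:lines}\\ \hline
\end{tabular}
\end{center}

\section{Cover Graphs with Small Independent Sets}\label{sec:cover}

Let $H$ be a graph whose vertices are linearly ordered. A path is \emph{monotone} if its vertices increase. An edge is \emph{bridged} if its endpoints are also joined by a monotone path with at least two edges. Write $u\prec v$ if there is a monotone path from $u$ to $v$ with at least one edge. If no edge is bridged, then $H$ is the cover graph of the partial order $\prec$. This property is inherited by induced subgraphs, and it excludes triangles.

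\subsection{Construction of the Graph}

Let $G$ be a graph on the vertices $0,\ldots,h-1$, where $h\ge2$. Set
\[
r=\lceil 14\ln(4h)\rceil,\qquad M=h^2r^3,\qquad V=\{0,\ldots,h-1\}\times\mathbb Z_{hr}\times\mathbb Z_{hr^2}.
\]
The $M$ points of $V$ with first coordinate $t$ form \emph{layer} $t$. We order $V$ by layers, and arbitrarily within each layer.

For $s\in\{0,\ldots,r-1\}$, an \emph{$s$-line} is a set of the form
\[
\{(t,\;x+st,\;y+s^2t): 0\le t<h\},\qquad (x,y)\in\mathbb Z_{hr}\times\mathbb Z_{hr^2}.
\]
For each $s$ there are $M$ such lines. They partition $V$, and each has one point in every layer.

For every point $v\in V$ and every $s$, we toss an independent fair coin that declares $v$ to be either an \emph{$s$-source} or an \emph{$s$-sink}. We now define a graph $H$ on $V$. Let $u$ lie in layer $t$ and $v$ in layer $t'>t$. We join $u$ and $v$ if $tt'$ is an edge of $G$ and, for some $s$, the following conditions hold:
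\begin{enumerate}
\item[(a)] $u$ and $v$ lie on the same $s$-line;
\item[(b)] $u$ is an $s$-source and $v$ is an $s$-sink.
\end{enumerate}
In this case we say that the edge $uv$ has \emph{direction} $s$. There are no edges inside a layer.

\begin{lemma}\label{lem:bridge}
For every outcome of the coin tosses, no edge of $H$ is bridged.
\end{lemma}
\begin{proof}
Suppose that an edge $uv$ of direction $s$ is bridged by a monotone path $u=v_0,v_1,\ldots,v_m=v$ with $m\ge2$. Let the $i$th edge of the path have direction $s_i$ and advance by $\tau_i\ge1$ layers. Then $\tau=\sum_i\tau_i$ is less than $h$. Comparing the second and third coordinates of $u$ and $v$ gives
\[
\sum_i\tau_is_i\equiv\tau s\pmod{hr},\qquad \sum_i\tau_is_i^2\equiv\tau s^2\pmod{hr^2}.
\]
In each congruence, both sides are nonnegative and smaller than the modulus. Both congruences are therefore equalities, and
\[
\sum_i\tau_i(s_i-s)^2=\tau s^2-2s\cdot\tau s+s^2\tau=0.
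\]
Hence $s_i=s$ for all $i$. The first edge of the path makes $v_1$ an $s$-sink and the second makes it an $s$-source, which is a contradiction.
\end{proof}

\subsection{Bounding the Independence Number}

A set much larger than $\alpha(G)M$ must put many points on a typical line, in every direction. Each direction then gives independent chances to create an edge inside the set.

\begin{lemma}\label{lem:alpha}
We always have $\alpha(H)\ge\alpha(G)M$. With probability at least $3/4$, we also have $\alpha(H)<2\alpha(G)M$.
\end{lemma}
\begin{proof}
Let $a=\alpha(G)$. The layers indexed by an independent set of $G$ span no edge of $H$, which proves the first claim.

Let $z=2aM$, and assume that $z\le|V|$, since otherwise the second claim is trivial. Fix a set $X\subseteq V$ of size $z$. For each $s$ and each $s$-line $\ell$, the points of $X\cap\ell$ lie in distinct layers, so they correspond to distinct vertices of $G$. Choose a maximal matching of $G$ on these vertices. The unmatched vertices are independent, so the matching has at least $(|X\cap\ell|-a)/2$ edges. View these edges as pairs of points of $X\cap\ell$. Summing over the $M$ lines of each of the $r$ directions, we have selected at least
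\[
\frac{r(z-aM)}{2}=\frac{rz}{4}
\]
pairs. The selection does not depend on the coins.

A pair selected on an $s$-line satisfies (b) for this $s$ with probability $1/4$, and it is then an edge of $H$. The pairs selected for one value of $s$ are disjoint, and different values of $s$ use different coins. These events are therefore mutually independent. Since $\frac{14}{4}\ln\frac43>1$, we obtain
\[
\Pr[X\text{ is independent in }H]\le(3/4)^{rz/4}\le(4h)^{-z}.
\]
Since $z\ge 2M$, the number of choices for $X$ is $\binom{hM}{z}\le(ehM/z)^z\le(2h)^z$. So $H$ has an independent set of size $z$ with probability at most $2^{-z}\le1/4$.
\end{proof}

Lemmas~\ref{lem:bridge} and~\ref{lem:alpha} give our main tool.

\begin{theorem}\label{thm:lift}
Let $G$ be a graph with $h\ge2$ vertices, let $r=\lceil14\ln(4h)\rceil$, and let $M=h^2r^3$. In randomized polynomial time, one can construct an ordered graph $H$ with $hM$ vertices and no bridged edge such that $\alpha(H)\ge\alpha(G)M$ always holds, and $\alpha(H)<2\alpha(G)M$ holds with probability at least $3/4$.
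\end{theorem}

\begin{theorem}\label{thm:cover}
For every $n\ge2$, there is a cover graph on $n$ vertices with independence number $O(n^{2/3}\log n)$. Its chromatic number is $\Omega(n^{1/3}/\log n)$.
\end{theorem}
\begin{proof}
Choose the smallest $h\ge2$ with $(hr)^3\ge n$. Then $hr=O(n^{1/3})$ and $r=O(\log n)$. Applied to the complete graph $G=K_h$, Theorem~\ref{thm:lift} gives a graph on $(hr)^3$ vertices with independence number less than $2M=2(hr)^2r$. Take any induced subgraph on $n$ vertices. Its chromatic number is at least $n$ divided by its independence number.
\end{proof}

\section{Lower Bounds for Grounded and Stabbed Strings}

We first draw the graphs of Section~\ref{sec:cover} as strings. The existence of such a drawing is known~\cite{MP93,Sinden}. We give an explicit construction because the reduction needs one of polynomial size. All coordinates below are integers or half-integers of polynomial magnitude.

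\subsection{Drawing a Partial Order}\label{sec:draw}

Let $P$ be a partial order on $n$ elements. A \emph{down-set} is a set that contains everything below each of its elements, and an \emph{up-set} is defined symmetrically. Every down-set is the initial part of some linear extension, and every up-set is the final part of one.

We use the standard representation of a partial order by monotone curves~\cite{GRU}. Let $\sigma_0,\ldots,\sigma_Y$ be linear extensions of $P$, and let $\sigma_y(v)\in\{1,\ldots,n\}$ be the position of $v$ in $\sigma_y$. The \emph{body} of $v$ is the polyline through the points $(\sigma_y(v),y)$ for $y=0,\ldots,Y$. We call the sequence \emph{complete} if, for each element $v$, it includes an extension that begins with the down-set $\{u:u\preceq v\}$. Any sequence can be made complete by adding $n$ extensions.

\begin{lemma}\label{lem:body}
For a complete sequence, two bodies intersect if and only if their elements are incomparable. Moreover, for $0\le y\le Y$ and $0\le j\le n$, the bodies of the first $j$ elements of $\sigma_y$ meet height $y$ to the left of $x=j+\frac12$, and all other bodies meet it to the right.
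\end{lemma}
\begin{proof}
If $u\prec v$, then the body of $u$ is strictly to the left of the body of $v$ at every integer height, and hence at every height. If $u$ and $v$ are incomparable, then $u$ precedes $v$ in the extension included for $u$, and $v$ precedes $u$ in the one included for $v$. So the bodies intersect. The second claim is immediate from the definition.
\end{proof}

\subsection{Computing a Grounded Representation}

We now extend each body by a tail that creates further intersections.

\begin{lemma}\label{lem:tails}
For each element $v$ of $P$, let $D(v)$ be a down-set contained in $\{u:u\prec v\}$. In polynomial time, one can construct grounded strings, one for each element, with the following property. Strings of incomparable elements intersect, and for $u\prec v$ the strings of $u$ and $v$ intersect if and only if $u\in D(v)$.
\end{lemma}
\begin{proof}
Name the elements $1,\ldots,n$ along a linear extension, and let $Y=2n+1$. Let $\sigma_0$ and $\sigma_Y$ be this extension. For each $v$, let $\sigma_{n+1-v}$ begin with $D(v)$. Use $\sigma_{n+1},\ldots,\sigma_{2n}$ to make the sequence complete. The body of $v$ starts at $(v,0)$ and ends at $(v,Y)$. We continue it with the \emph{tail}
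\[
(v,Y)\to(v,Y+v)\to(-v,Y+v)\to(-v,\,n+1-v)\to\bigl(|D(v)|+\tfrac12,\;n+1-v\bigr).
\]
The first three segments of the tail meet no body, apart from their starting point. By Lemma~\ref{lem:body}, the last segment meets exactly the bodies of $D(v)$. Since $v\notin D(v)$, the resulting curve is simple.

It remains to check that the tails of two elements $u<v$ are disjoint. The tail of $u$ has $x\ge-u$ and $y\le Y+u$, so it misses the second and third segments of the tail of $v$. Its part at heights at least $Y$ has $x\le u$, so it misses the first segment. Finally, it has $y\ge n+1-u$, so it misses the last segment.
\end{proof}

Let $H$ be an ordered graph with no bridged edge, and let $\prec$ be its partial order. Set
\[
D(v)=\{u: u\prec v\text{ and }uv\text{ is not an edge of }H\}.
\]
If $u'\prec u\prec v$, then a monotone path with at least two edges joins $u'$ to $v$, so $u'v$ is not an edge. Hence $D(v)$ is a down-set. Since the endpoints of every edge are comparable, Lemma~\ref{lem:tails} gives grounded strings whose disjointness graph is exactly $H$.

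In particular, Theorem~\ref{thm:cover} gives $n$ grounded strings, no three of them pairwise disjoint, whose largest clique has size $O(n^{2/3}\log n)$. Taking parallel copies balances the two quantities.

\begin{theorem}\label{thm:ramsey}
For every $n\ge2$, there are $n$ grounded strings such that every pairwise intersecting subset and every pairwise disjoint subset has size $O(n^{2/5}\log^{3/5}n)$.
\end{theorem}
\begin{proof}
Let $H$ be given by Theorem~\ref{thm:lift} for $G=K_h$, with $\alpha(H)<2M$. Replace each element of its partial order by a chain of $M$ copies. To each copy of $v$, assign the down-set consisting of all copies of the elements of $D(v)$. Lemma~\ref{lem:tails} gives $N=hM^2=h^5r^6$ grounded strings. Two of them are disjoint exactly when they are copies of the same vertex or of adjacent vertices.

A pairwise intersecting subset has at most $\alpha(H)<2M$ members. A pairwise disjoint subset has at most $2M$ members, because $H$ is triangle-free. We have $M=N^{2/5}r^{3/5}$. Choose the smallest $h\ge 2$ with $N\ge n$, so that $N=O(n)$, and keep $n$ of the strings.
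\end{proof}

\subsection{Hardness of Approximation}

We use the following gap version of H\aa stad's theorem~\cite{Hastad}.

\begin{lemma}[Zuckerman~\cite{Zuckerman}]\label{lem:gap}
For every fixed $0<\epsilon<1/2$, it is NP-hard to distinguish $h$-vertex graphs $G$ with $\alpha(G)\ge h^{1-\epsilon}$ from those with $\alpha(G)\le h^{\epsilon}$.
\end{lemma}

\begin{theorem}\label{thm:inapprox}
Let $0<\epsilon<1/3$. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm approximates a maximum clique of $n$ grounded strings within a factor of $n^{1/3-\epsilon}$. This holds even if the strings are given as polylines with polynomially bounded coordinates and no three of them are pairwise disjoint.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists, and let $G$ be an instance of Lemma~\ref{lem:gap}. Construct $H$ by Theorem~\ref{thm:lift}, and draw it as the disjointness graph of $n=(hr)^3$ grounded strings. The cliques of these strings are the independent sets of $H$. Run the algorithm, and accept $G$ if it returns a clique of size at least $2h^\epsilon M$.

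The approximation ratio is $(hr)^{1-3\epsilon}\le h^{1-3\epsilon}r$. If $\alpha(G)\ge h^{1-\epsilon}$, then the returned clique always has size at least
\[
\frac{h^{1-\epsilon}M}{h^{1-3\epsilon}r}=\frac{h^{2\epsilon}M}{r}.
\]
This is at least $2h^\epsilon M$ once $h$ is large, and small instances can be solved by brute force. If $\alpha(G)\le h^\epsilon$, then with probability at least $3/4$ no clique of size $2h^\epsilon M$ exists, and we reject. Hence $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\subsection{Parameterized Hardness for Stabbed Strings}

An instance of \textsc{Partitioned Subgraph Isomorphism} consists of a \emph{pattern} graph $F$ with $q$ edges and no isolated vertices, and a \emph{host} graph on $V(F)\times\{1,\ldots,N\}$. The task is to choose a value $p_c$ for every $c\in V(F)$ so that $(c,p_c)(d,p_d)$ is a host edge for every edge $cd$ of $F$. The problem is W[1]-hard with parameter $q$, since it includes \textsc{Multicolored Clique}~\cite{FHRV}. Marx~\cite{Marx} proved that, under the Exponential Time Hypothesis (ETH), it has no $f(q)N^{o(q/\log q)}$-time algorithm for any computable $f$. We may assume that every host edge lies over an edge of $F$.

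\smallskip
\noindent
{\bf The partial order.} For each host vertex $(c,p)$ we create two elements $a_{c,p}$ and $b_{c,p}$. Let $n$ be the total number of elements. The only relations are
\[
a_{c,p}\prec a_{c,p'},\qquad b_{c,p}\prec b_{c,p'},\qquad a_{c,p}\prec b_{c,p'}\qquad\text{for } p<p'.
\]
These relations are transitive. The elements $a_{c,p}$ and $b_{c,p'}$ are incomparable exactly when $p\ge p'$.

For a host edge $e=(c,p)(d,p')$, let $D_e$ consist of the elements $a_{c,i}$ with $i\le p$, the elements $a_{d,i}$ with $i\le p'$, and all elements whose first index is neither $c$ nor $d$. Let $U_e$ consist of the elements $b_{c,i}$ with $i\ge p$ and the elements $b_{d,i}$ with $i\ge p'$. Then $D_e$ is a down-set and $U_e$ is an up-set.

\smallskip
\noindent
{\bf The strings.} Let $m$ be the number of host edges. Group them by the edge of $F$ over which they lie, and list the groups one after another. Let $\lambda_e$ be the position of $e$ in this list. Let $\rho_e$ be its position after the order of the groups is reversed, with the order inside each group unchanged.

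Let $Y=2m+n$. Choose a complete sequence $\sigma_0,\ldots,\sigma_Y$ in which $\sigma_{m+1-\lambda_e}$ begins with $D_e$ and $\sigma_{2m+1-\rho_e}$ ends with $U_e$, for every $e$. Our strings are the $n$ bodies and, for each host edge $e$, the \emph{arch}
\begin{align*}
&\bigl(|D_e|+\tfrac12,\;m+1-\lambda_e\bigr)\to(-\lambda_e,\;m+1-\lambda_e)\to(-\lambda_e,\;Y+\lambda_e)\\
&\qquad\to(n+\rho_e,\;Y+\lambda_e)\to(n+\rho_e,\;2m+1-\rho_e)\to\bigl(n-|U_e|+\tfrac12,\;2m+1-\rho_e\bigr).
\end{align*}
All the strings meet the line $y=Y$.

\begin{lemma}\label{lem:arch}
The arch of $e$ meets exactly the bodies of $D_e\cup U_e$. Two arches intersect if and only if they belong to different groups.
\end{lemma}
\begin{proof}
Only the first and last segments of an arch can meet a body, so the first claim follows from Lemma~\ref{lem:body}.

Now let $\lambda_e<\lambda_f$. If $e$ and $f$ are in different groups, then $\rho_f<\rho_e$, and the right vertical segment of $f$ crosses the top segment of $e$. If they are in the same group, then $\rho_e<\rho_f$. In this case the arch of $e$ lies strictly between the vertical segments of $f$ and strictly below its top segment. The first and last segments of $f$ pass below the left and right vertical segments of $e$, respectively, and each stops before the vertical segment on the opposite side. The first and last segments of the two arches lie at four distinct heights, all below $Y$. So the arches are disjoint.
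\end{proof}

\begin{theorem}\label{thm:w1}
Deciding whether $n$ stabbed strings contain a clique of size $k$ is W[1]-hard with parameter $k$, even if the strings are given. Under ETH, it cannot be done in $f(k)n^{o(k/\log k)}$ time for any computable $f$.
\end{theorem}
\begin{proof}
Let $k=2|V(F)|+q$, which is at most $5q$. The strings fall into $k$ classes of pairwise disjoint strings: the bodies $a_{c,*}$ for each $c$, the bodies $b_{c,*}$ for each $c$, and the $q$ groups of arches.

A clique of size $k$ contains one string from each class. Let it contain $a_{c,i_c}$ and $b_{c,j_c}$. These bodies intersect, so $j_c\le i_c$. If a host edge chosen by the clique has the endpoint $(c,p)$, then Lemma~\ref{lem:arch} gives $i_c\le p\le j_c$. Hence $p=i_c$, and the values $i_c$ form a solution.

Conversely, given a solution $(p_c)$, take the bodies $a_{c,p_c}$ and $b_{c,p_c}$ and the arches of the $q$ host edges that it uses. They form a clique by Lemmas~\ref{lem:body} and~\ref{lem:arch}.
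\end{proof}

\section{Segments with Endpoints on Few Lines}

Let $S$ be a set of $n$ segments whose endpoints lie on $k$ given lines. We assume that no two segments are collinear, so the members of a clique have distinct slopes. After a rotation, no segment is vertical. Let $p(s)$ and $q(s)$ be the left and right endpoints of a segment $s$.

\subsection{A Local Test for Cliques}

We partition $S$ into $O(k^2)$ \emph{classes}. A segment contained in one of the $k$ lines forms a class by itself. For every other segment $s$, choose given lines $\ell\ni p(s)$ and $\ell'\ni q(s)$. These lines are distinct, and neither endpoint lies on both. The class of $s$ records $\ell$ and $\ell'$. If the two lines cross, it also records which halves of them, as cut by the crossing point, contain $p(s)$ and $q(s)$.

\begin{lemma}\label{lem:mono}
Let $s_1,\ldots,s_m$ be segments of one class with increasing slopes, such that consecutive ones intersect. Then $p(s_i)$ lies on the segment $p(s_1)p(s_m)$ and $q(s_i)$ lies on the segment $q(s_1)q(s_m)$, for every $i$.
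\end{lemma}
\begin{proof}
We may assume that $m\ge2$. Write $p(s)=o+\lambda u$ and $q(s)=o'+\mu v$, where $u$ and $v$ are directions of $\ell$ and $\ell'$. If the lines cross, take $o=o'$ to be the crossing point and choose $u,v$ so that $\lambda,\mu>0$. If they are parallel, take $u=v$. On the class, the slope is a strictly monotone function of $\mu/\lambda$ in the first case and of $\mu-\lambda$ in the second.

Two segments of the class with parameters $(\lambda,\mu)$ and $(\lambda',\mu')$ intersect only if $(\lambda-\lambda')(\mu-\mu')\le0$. So in each step from $s_i$ to $s_{i+1}$, the two parameters move weakly in opposite directions. Since the slope increases in every step, these directions are the same for all $i$. Hence both parameters are monotone along the sequence.
\end{proof}

Let $K\subseteq S$ have distinct slopes, and let $s\in K$. For each class $C$, split $(K\cap C)\setminus\{s\}$ into the segments with smaller slope than $s$ and those with larger slope. The first and last member of each nonempty part, in the order of slopes, are \emph{witnesses} of $s$.

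\begin{lemma}\label{lem:witness}
The set $K$ is a clique if and only if every member of $K$ intersects all of its witnesses.
\end{lemma}
\begin{proof}
Necessity is clear, so assume that the condition holds. Consecutive members of $K\cap C$ intersect, since each is a witness of the other. Hence Lemma~\ref{lem:mono} applies to every run of consecutive members.

Let $s,s'\in K$ be distinct. Let $y=\beta x+\gamma$ be the line through $s$, and put $g(x,y)=y-\beta x-\gamma$. Suppose that $s'$ has smaller slope than $s$. Let $w_1,w_2$ be the first and last member of the part containing $s'$. They meet the line of $s$ and have smaller slope, so $g(p(w_i))\ge0\ge g(q(w_i))$ for $i=1,2$. By Lemma~\ref{lem:mono}, the same inequalities hold for $s'$. Thus $s'$ meets the line of $s$. If $s'$ has larger slope, the same argument works with the inequalities reversed.

Exchanging the roles shows that $s$ meets the line of $s'$. The two lines have exactly one common point, which must therefore lie on both segments.
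\end{proof}

\subsection{Dynamic Program}

We choose the members of a clique in increasing order of slope. For each class, a \emph{state} stores two pairs, each of which may be empty. The \emph{past pair} holds the first and last segment of the class chosen so far. The \emph{future pair} $(c,d)$ holds the first and last segment of the class still to be chosen, where either $c=d$ or $c$ has smaller slope than $d$. A state is \emph{initial} if all its past pairs are empty, and \emph{final} if all its future pairs are empty.

A \emph{transition} selects a segment $s$ of smallest slope among the first entries of the future pairs. Let $(s,d)$ be the future pair of its class. The transition has three steps.
\begin{enumerate}
\item If $s=d$, make this pair empty. Otherwise replace it by a pair $(c,d)$, where $c$ is either $d$ or a segment of the class whose slope is strictly between those of $s$ and $d$.
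\item Require that $s$ intersects every segment now stored in a past or future pair.
\item Make $s$ the last entry of the past pair of its class, and also the first entry if that pair was empty.
\end{enumerate}

Parallel segments are disjoint, so Step~2 forces the selected slopes to increase strictly. Consider a path from an initial state to a final state, and let $K$ be the set of segments selected along it. Every stored future entry is eventually selected. The segments tested against $s$ in Step~2 are thus exactly its witnesses in $K$, and $K$ is a clique by Lemma~\ref{lem:witness}. Conversely, every clique yields such a path, by storing its true past and future pairs.

A maximum clique therefore corresponds to a longest path from an initial state to a final state. The graph of transitions is acyclic and has $n^{O(k^2)}$ states, which proves the following.

\begin{theorem}\label{thm:lines}
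Given $n$ segments, no two of them collinear, whose endpoints lie on $k$ given lines, one can compute a maximum clique in $n^{O(k^2)}$ time.
\end{theorem}

\section{Conclusion}
The main open problem is the true exponent for cover graphs. Their maximum chromatic number now lies between $n^{1/3-o(1)}$ and $O(\sqrt n)$. The same gap remains for approximating cliques of strings with no three pairwise disjoint, since a greedy algorithm finds a clique of size $\Omega(\sqrt n)$ in that case. Our strings have a linear number of bends, so the lower bounds do not apply to segments. It also remains to derandomize Theorem~\ref{thm:lift}, which would give Theorem~\ref{thm:inapprox} under $\mathrm{P}\ne\mathrm{NP}$, and to extend Theorem~\ref{thm:w1} to grounded strings.

\end{document}
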